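\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Cy}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Ham}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\cE}{\mathsf E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\triple}{|\!|\!|}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of energy diffusion]
{A short proof of macroscopic energy diffusion for a chain of
anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

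\begin{abstract}
Olla and Sasada proved that the equilibrium energy fluctuations of an
anharmonic chain with conservative noise converge, in the diffusive
scaling, to a generalized Ornstein--Uhlenbeck process. We give a short,
self-contained proof of their theorem, including the variational
formulas for the diffusivity. It uses neither a spectral gap for the
chain nor a characterization of closed forms. As a by-product, the
potential need not be symmetric or close to harmonic: its second
derivative only has to lie between two positive constants.
\end{abstract}

\maketitle

\section{Introduction}

To derive the heat equation from the mechanics of a chain of
oscillators is a long-standing problem. In a harmonic chain energy
travels ballistically \cite{RLL}, and deterministic nonlinear chains
remain beyond present methods. The problem becomes tractable when an
energy conserving noise is added; see \cite{BO,FNO} for harmonic chains.

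Olla and Sasada \cite{OS} treated an anharmonic chain. The oscillator
$x$ has momentum $p_x$, the spring to its left has elongation $r_x$, and
its energy is $\E_x=p_x^2/2+V(r_x)$. The noise acts on momenta and
elongations and conserves only the total energy. They proved that, in
equilibrium, the fluctuation field
\[
 Y^N_t=\frac1{\sqrt N}\sum_x\big(\E_x(N^2t)-\bar\E\big)\,\delta_{x/N}
\]
converges to the stationary solution of
\[
 \partial_tY=D\,\partial_u^2Y+\sqrt{2D\chi}\;\partial_u\dot B .
\]
Here $\bar\E$ and $\chi$ are the mean and variance of $\E_0$, $\dot B$ is
a space-time white noise, and $D$ is given by a variational formula.

The difficulty is that the energy current is not a discrete gradient.
The proof in \cite{OS} follows Varadhan's method \cite{V,KL}. One
localizes in microscopic boxes and is led to classify all translation
covariant closed forms. This requires a primitive of the form in each
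box, which \cite{OS} obtains from a Lie algebra computation and a Hodge
decomposition on the energy surfaces. It also requires an $L^2$ bound on
that primitive, which comes from a spectral gap of order
(length)$^{-2}$. The proof of the gap imposes
$\inf V''/\sup V''>(3/4)^{1/16}$.

Our observation is that the primitive and its bound are available for
free. On a bounded macroscopic time interval, additive functionals are
controlled by the norm dual to
\[
 \|v\|^2+N^2\sum_x\|\nabla_xv\|^2 ,
\]
where $\nabla_x$ denotes the vector fields of the noise at $x$. We keep
the first term and do not localize. The only forms to be identified are
then weak limits of gradients of functions $v$ which are \emph{already
bounded in $L^2$}, and which can be taken to be Fourier modes. The
conditional expectation of such a $v$ on a macroscopic arc is a local
function, and computing its gradient identifies the limit
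(Proposition~\ref{prop:key}). The boundary terms in this computation are
handled by one explicit integration by parts. The same integration by
parts gives the Boltzmann--Gibbs principle, so the equivalence of
ensembles is not needed either.

Several ingredients are borrowed. Differentiating a conditional
expectation and following its boundary terms is Varadhan's idea. Weights
at the two ends of the box are used for this purpose in
\cite[Section~9]{OS}, which builds on work of Hern\'andez (see \cite{H}).
Identity \eqref{eq:id} is taken from \cite{OS}, and Lemma~\ref{lem:div} is
an operator version of the sector condition proved there. The corrected
test functions and the weak limits are those of classical homogenization
\cite{MT,N,A}. Explicit telescoping identities replace a spectral gap in
the second order Boltzmann--Gibbs principle of \cite{GJS}. No result of
\cite{OS} is assumed.

Among later works, \cite{BS} proves Varadhan's decomposition for a
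general class of models under a spectral gap hypothesis. The papers
\cite{FGW,GMN} treat reversible non-gradient particle systems by
quantitative homogenization; they rely on Poincar\'e inequalities in large
boxes and obtain rates, which our argument does not. A disordered
harmonic chain whose noise has no spectral gap is studied in \cite{ES}.

Section~\ref{sec:model} states the theorem, and Section~\ref{sec:strategy}
reduces the convergence of the Fourier modes to three lemmas. Two of them
are proved in Section~\ref{sec:sector}. The third occupies
Sections~\ref{sec:bg} and~\ref{sec:grad}, which contain the new argument.
Section~\ref{sec:tight} gives tightness, and Section~\ref{sec:D} identifies
the diffusivity with that of \cite{OS}.

\section{Model and results}\label{sec:model}

Let $\T=\R/\Z$, $\T_N=\Z/N\Z$ and $\Omega^N=(\R^2)^{\T_N}$, with
coordinates $(p_x,r_x)$. Fix $\beta,\gamma,T>0$ and a smooth potential $V$
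such that
\begin{equation}\label{eq:V}
 V(0)=V'(0)=0,\qquad 0<\delta_-\le V''\le\delta_+<\infty .
\end{equation}
Put $\E_x=p_x^2/2+V(r_x)$ and $\Ham=\sum_x\E_x$. Consider the vector fields
\[
 Z^0_x=p_x\partial_{r_x}-V'(r_x)\partial_{p_x},\qquad
 Z^1_x=V'(r_{x+1})\partial_{p_x}-p_x\partial_{r_{x+1}} ,
\]
which are $X_x$ and $-Y_{x,x+1}$ in the notation of \cite{OS}. The
generator is
\[
 L=A+\gamma S,\qquad A=\sum_x(Z^0_x+Z^1_x),\qquad
 S=\frac12\sum_x\big((Z^0_x)^2+(Z^1_x)^2\big).
\]

Let $\nu$ be the product probability measure with marginals proportional
to $e^{-\beta\E_x}dp_x\,dr_x$, on $\Omega^N$ or on $\Omega=(\R^2)^\Z$. We
write $\la\cdot\ra$ for its expectation, $(f,g)=\la f\cdot\bar g\ra$,
$\|f\|^2=(f,f)$, and
\[
 \bar\E=\la\E_0\ra,\qquad \chi=\Var\E_0=\frac1{2\beta^2}+\Var V(r_0).
\]
Each $Z^j_x$ is divergence free and annihilates $\Ham$. It is therefore
antisymmetric in $L^2(\nu)$, and $L^*=-A+\gamma S$. Let $\omega_t$ be the
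diffusion on $\Omega^N$ with generator $N^2L$ and initial law $\nu$. It
stays on a compact level set of $\Ham$ and is stationary. Expectation for
this process is denoted by $\mathbb E$. For $H:\T\to\mathbb C$ set
\[
 Y^N(H)=\frac1{\sqrt N}\sum_{x\in\T_N}H(x/N)(\E_x-\bar\E),\qquad
 Y^N_t(H)=Y^N(H)(\omega_t).
\]

The limit is the solution of
\begin{equation}\label{eq:OU}
 Y_t(H)=Y_0(H)+D\int_0^tY_s(H'')\,ds+M_t(H),
\end{equation}
where $Y_0$ is a white noise with variance $\chi\int_\T H^2$, and $M$ is an
independent Wiener process with variance $2D\chi t\int_\T(H')^2$. This is
the stationary centered Gaussian process with covariance
$\chi\int_\T H_1\,e^{tD\Delta}H_2$ at time lag $t$. As in \cite{OS}, let
$\mathfrak H_{-\alpha}$ be the Hilbert space with squared norm
\[
 \sum_{n\ge1}(\pi n)^{-2\alpha}|Y(e_n)|^2,\qquad
 e_n(u)=\sqrt2\sin(\pi nu),\quad 0\le u\le1 .
\]

\begin{theorem}\label{thm:main}
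Assume \eqref{eq:V} and let $\alpha>3/2$. Then $Y^N$ converges in law in
$C([0,T],\mathfrak H_{-\alpha})$ to the solution of \eqref{eq:OU}. The
coefficient $D>0$ is given by \eqref{eq:D}, and equivalently by the
formulas of Proposition~\ref{prop:D}, which define it in \cite{OS}.
\end{theorem}

\begin{remark}
Theorem~1 of \cite{OS} is the case where $V$ is even,
$\delta_-/\delta_+>(3/4)^{1/16}$ and $\alpha>5/2$.
\end{remark}

\section{Strategy of the proof of the main theorem}\label{sec:strategy}

Let $\tau_x$ be the shift, so that $\tau_xp_0=p_x$, and put
$\nabla_x=(Z^0_x,Z^1_x)$. Then $\nabla_x\tau_x=\tau_x\nabla_0$. We identify
$\T_N$ with the integers in $(-N/2,N/2]$, so functions on $\Omega^N$ are
also local functions on $\Omega$. Let $\K=L^2(\Omega,\nu)^2$. Constants $C$
do not depend on $N$. Every function that we integrate by parts or insert
in It\^o's formula is smooth and has polynomial growth together with its
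first two derivatives.

The first lemma puts the generator in divergence form.

\begin{lemma}\label{lem:div}
There is a bounded real operator $\ba$ on $\K$, acting only on the
variables $r_0,p_0,r_1$, such that $\ba+\ba^*=\gamma$ and
\begin{equation}\label{eq:div}
 -(v,Lw)=\sum_x(\nabla_xv,\ba_x\nabla_xw),\qquad \ba_x=\tau_x\ba\tau_{-x}.
\end{equation}
\end{lemma}

Let $\Cy$ be the space of real smooth local functions on $\Omega$ that are
bounded with all their derivatives. For a local function $F$ consider the
formal sum $\Gamma_F=\sum_x\tau_xF$. Its gradient
\[
 \nabla_0\Gamma_F=\sum_x\tau_{-x}\nabla_xF
\]
is a finite sum. Let $\G\subset\K$ be the closed linear span of
$\{\nabla_0\Gamma_F:F\in\Cy\}$. A cutoff shows that $\G$ also contains
$\nabla_0\Gamma_F$ for $F$ of polynomial growth. Put
\begin{equation}\label{eq:J}
 J=\nabla_0\sum_xx\E_x=\big(0,-p_0V'(r_1)\big),\qquad
 J'=\big(-p_0V'(r_0),0\big).
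\end{equation}
Then $J-J'=\nabla_0\Gamma_{V(r_0)}\in\G$. By the Lax--Milgram lemma there is
a unique $\xi\in J+\G$ with $\ba\xi\perp\G$, and it is real. We define $D$ by
\begin{equation}\label{eq:D}
 \chi D=(J,\ba\xi)=(\xi,\ba\xi)=\frac\gamma2\|\xi\|^2 .
\end{equation}

We shall use repeatedly the identity
\begin{equation}\label{eq:id}
 p_1^2-p_0^2=(Z^0_1+Z^1_0)\psi,\qquad \psi=(p_0+p_1)r_1 .
\end{equation}
Put $\Psi=(\tau_{-1}\psi,\psi)\in\K$. Integration by parts gives
$(\nabla_0\Gamma_F,\Psi)=-\sum_x\la(p_1^2-p_0^2)\tau_xF\ra$, and this sum
telescopes to zero. Also $\la p_0^2\ra=\la r_1V'(r_1)\ra=\beta^{-1}$. Hence
\begin{equation}\label{eq:Psi}
 \Psi\perp\G,\qquad (J,\Psi)=-\beta^{-2}.
\end{equation}
In particular $\xi\ne0$, so $D>0$.

For functions on $\Omega^N$ define
\begin{gather*}
 \|v\|_{1,N}^2=\|v\|^2+N^2\sum_{x\in\T_N}\|\nabla_xv\|^2,\\
 \|f\|_{-1,N}=\sup\big\{|(v,f)|:\ v\in C_c^\infty(\Omega^N),\
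 \|v\|_{1,N}\le1\big\}.
\end{gather*}

\begin{lemma}\label{lem:var}
There is $C=C(T,\gamma)$ such that, for all $f\in L^2(\Omega^N,\nu)$,
\[
 \mathbb E\Big[\sup_{t\le T}\Big|\int_0^tf(\omega_s)\,ds\Big|^2\Big]
 \le C\|f\|_{-1,N}^2 .
\]
\end{lemma}

For smooth $H$ and $F\in\Cy$, introduce the corrected field
\[
 U^N_F(H)=Y^N(H)+N^{-3/2}\sum_{x\in\T_N}H'(x/N)\,\tau_xF .
\]
It differs from $Y^N(H)$ by $O(N^{-1/2})$ in the uniform norm. We have
\begin{equation}\label{eq:gradY}
 \nabla_xY^N(H)=N^{-1/2}\big[H(\tfrac{x+1}N)-H(\tfrac xN)\big]\,\tau_xJ .
\end{equation}
Since $F$ is local, Taylor's formula gives, in $L^2(\nu)$ and uniformly in $x$,
\begin{equation}\label{eq:gradU}
 N^{3/2}\nabla_xU^N_F(H)=H'(x/N)\,\tau_x(J+\nabla_0\Gamma_F)+O(1/N).
\end{equation}
Put $\varepsilon(F)=\|J+\nabla_0\Gamma_F-\xi\|$. By the definition of $\G$,
this can be made arbitrarily small. The following is the main estimate.

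\begin{lemma}\label{lem:FD}
For every trigonometric polynomial $H$ there is $C_H$ such that, for all
$F\in\Cy$,
\[
 \limsup_{N\to\infty}\big\|N^2LU^N_F(H)-DY^N(H'')\big\|_{-1,N}
 \le C_H\,\varepsilon(F).
\]
\end{lemma}

These lemmas imply the convergence of the Fourier modes. We use the
martingale central limit theorem in the following form
\cite[Theorem~7.1.4]{EK}. If continuous $\R^d$-valued martingales start at
$0$ and their bracket matrices converge in probability to $tQ$ for each
$t$, with $Q$ deterministic, then they converge in law to the Brownian
motion with covariance $Q$.

\begin{proposition}\label{prop:modes}
Let $\mathcal P$ be the space of real trigonometric polynomials of degree
at most $d$. The restriction of $Y^N$ to $\mathcal P$ converges in law, in
$C([0,T],\mathcal P^*)$, to that of $Y$.
\end{proposition}

\begin{proof}
Let $H\in\mathcal P$, $F\in\Cy$ and $U=U^N_F(H)$. The martingale
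\[
 M^{N,F}_t(H)=U(\omega_t)-U(\omega_0)-N^2\int_0^tLU(\omega_s)\,ds
\]
has bracket $\gamma\int_0^tN^2\sum_x|\nabla_xU|^2(\omega_s)\,ds$. By
\eqref{eq:gradU}, the law of large numbers for finitely dependent variables
and stationarity, the bracket converges in $L^1$ to
\[
 \gamma t\,\|J+\nabla_0\Gamma_F\|^2\int_\T(H')^2 .
\]
By polarization, $M^{N,F}$ converges to a Brownian motion in $\mathcal P^*$
with this variance. The argument is unchanged if the law of the process is
tilted by a bounded positive continuous function of $Y^N_0$. Since $Y^N_0$
converges to $Y_0$ by the classical central limit theorem, the pair
$(Y^N_0,M^{N,F})$ converges, and its two limits are independent.

Now put $M^N_t(H)=Y^N_t(H)-Y^N_0(H)-D\int_0^tY^N_s(H'')\,ds$. Up to a
uniform error $O(N^{-1/2})$, the difference $M^N_t(H)-M^{N,F}_t(H)$ is the
time integral of $N^2LU-DY^N(H'')$. Lemmas~\ref{lem:var} and~\ref{lem:FD} give
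\[
 \limsup_{N\to\infty}\mathbb E\Big[\sup_{t\le T}
 |M^N_t(H)-M^{N,F}_t(H)|^2\Big]\le C\,C_H^2\,\varepsilon(F)^2 .
\]
As $\varepsilon(F)\to0$ we have $\gamma\|J+\nabla_0\Gamma_F\|^2\to2D\chi$.
Thus $(Y^N_0,M^N)$ converges in law to $(Y_0,M)$. Finally, $\mathcal P$ is
stable under $H\mapsto H''$, so \eqref{eq:OU} is a finite-dimensional linear
equation, whose solution depends continuously on $(Y_0,M)$.
\end{proof}

\section{Sector property and space-time variances}\label{sec:sector}

\begin{proof}[Proof of Lemma~\ref{lem:div}]
Up to sign, each $Z=Z^j_x$ is the field $p\partial_r-V'(r)\partial_p$ in
two of the variables. Its flow turns around the origin with angular speed
\[
 \frac{p^2+rV'(r)}{p^2+r^2}\ge c:=\min(1,\delta_-).
\]
Each level curve $\{p^2/2+V(r)=E\}$, $E>0$, is therefore an orbit of period
$t_E\le2\pi/c$. The flow preserves $\nu$, so the conditional law on an
orbit is uniform in time, and $Z=d/dt$ there. On each orbit let $R$
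multiply the $n$-th Fourier coefficient by $t_E/(2\pi in)$ if $n\ne0$, and
by $0$ if $n=0$. This defines a real antisymmetric operator on $L^2(\nu)$
of norm at most $1/c$.

The function $w-RZw$ is constant on orbits, while $Zv$ has mean zero on
each orbit. Hence $-(v,Zw)=(Zv,w)=(Zv,RZw)$, and
\begin{equation}\label{eq:bond}
 -\big(v,(Z+\tfrac\gamma2Z^2)w\big)=\big(Zv,(\tfrac\gamma2+R)Zw\big).
\end{equation}
Let $R^j$ be the operator associated with $Z^j_0$. Take
$\ba=\frac\gamma2+\operatorname{diag}(R^0,R^1)$ and sum \eqref{eq:bond} over
all the fields.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
This is the usual argument with forward and backward martingales
\cite{LZ,CLO,KLO}. Let $g\in C_c^\infty(\Omega^N)$. The reversed process
$\omega_{T-t}$ has generator $N^2L^*$. Let $m_t$ and $m^*_t$ be the Dynkin
martingales of $g$ for $\omega_t$ and $\omega_{T-t}$. Then
\[
 m_t+m^*_T-m^*_{T-t}=-2\gamma N^2\int_0^tSg(\omega_s)\,ds ,
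\]
and both $m_T$ and $m^*_T$ have variance $\gamma TN^2\sum_x\|\nabla_xg\|^2$.
Let $f=g-2N^2Sg$. Doob's inequality for the second term and the Schwarz
inequality for the first bound the left side of the lemma by
$C\|g\|_{1,N}^2$. Since $(v,f)$ is the inner product of $v$ and $g$ for the
norm $\|\cdot\|_{1,N}$, we have $\|g\|_{1,N}=\|f\|_{-1,N}$.

The diffusion generated by $S$ has smooth coefficients and conserves
$\Ham$, whose sublevel sets are compact. Its semigroup thus preserves
$C_c^\infty$, which is consequently a core for $S$. So the functions $f$
above are dense in $L^2(\nu)$. Both sides of the inequality are continuous
in $L^2(\nu)$, which proves the lemma.
\end{proof}

\section{Boltzmann--Gibbs principle}\label{sec:bg}

Fix $k\in2\pi\Z\setminus\{0\}$. A \emph{wave} of frequency $k$ is a sequence
of complex functions $v=v_N\in C_c^\infty(\Omega^N)$, defined along some
sequence $N\to\infty$, such that
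\[
 \tau_1v=e^{-ik/N}v,\qquad \|v\|_{1,N}\le1 .
\]
For a wave we have
\begin{equation}\label{eq:wave}
 \nabla_xv=e^{ikx/N}\tau_x\nabla_0v,\qquad
 \|\nabla_xv\|\le N^{-3/2},\qquad
 \la v\,\tau_xg\ra=e^{ikx/N}\la vg\ra .
\end{equation}
In particular $\la v\ra=0$ for large $N$. Averaging the last identity over
$x$ and using the Schwarz inequality, we get for real $g\in L^2(\nu)$
\begin{equation}\label{eq:cov}
 N|\la vg\ra|^2\le
 \Big\|\frac1{\sqrt N}\sum_{x\in\T_N}e^{-ikx/N}\tau_xg\Big\|^2
 \le\sum_{x\in\T_N}|\la g\,\tau_xg\ra| .
\end{equation}
Thus $\sqrt N\la vg\ra$ is bounded for every fixed local $g\in L^2(\nu)$.

Let $\theta_x=\beta p_x^2-1$. These variables are independent, centered
and of variance $2$. For $1\le\ell\le N/2$ put
$\bar\theta_\ell=\ell^{-1}\sum_{-\ell<x\le0}\theta_x$, and let $\cE_\ell$
denote integration with respect to $\nu$ over the sites $-\ell<x\le0$.

\begin{lemma}\label{lem:move}
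For $v\in C_c^\infty(\Omega^N)$ we have, pointwise in the remaining
variables and with $C$ independent of $\ell$,
\[
 \big|\cE_\ell[(\theta_0-\bar\theta_\ell)v]\big|^2
 \le C\ell\sum_{-\ell<x\le0}\cE_\ell|\nabla_xv|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:id},
\[
 \theta_0-\bar\theta_\ell
 =\sum_{x=1-\ell}^{-1}\frac{\ell+x}\ell\,(\theta_{x+1}-\theta_x)
 =\beta\sum_{x=1-\ell}^{-1}\frac{\ell+x}\ell\,(Z^0_{x+1}+Z^1_x)\tau_x\psi .
\]
These fields and the functions $\tau_x\psi$ involve only integrated
variables. Integrate by parts, and apply the Schwarz inequality to each
term and then to the sum.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $v$ be a wave and let $f\in L^2(\nu)$ be a real function of the sites
$1,\dots,s$ with $\la f\ra=0$. Let $w=1$, or $w=p_m^2$ where $m=m_N\to\infty$
and $m\le N/4$. Then $\sqrt N\la v\,\theta_0fw\ra\to0$.
\end{lemma}

\begin{proof}
Fix $\ell$ and take $N$ large. The function $fw$ does not depend on the
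sites $-\ell<x\le0$. By Lemma~\ref{lem:move} and \eqref{eq:wave},
\[
 \sqrt N\,|\la v(\theta_0-\bar\theta_\ell)fw\ra|\le C\ell\|f\|/N .
\]
Put $g=\bar\theta_\ell fw$, so that $\|g\|^2\le C\|f\|^2/\ell$. For
$0\le x\le N/2$, the centered factor $\tau_xf$ is independent of all the
other factors of $g\,\tau_xg$, unless $x<s$ or $m-s\le x<m$. Since
$\la g\,\tau_xg\ra$ is even in $x$, at most $4s$ terms in the last sum of
\eqref{eq:cov} are nonzero. Hence $N|\la vg\ra|^2\le Cs\|f\|^2/\ell$. Let
$N\to\infty$ and then $\ell\to\infty$.
\end{proof}

\begin{lemma}[Boltzmann--Gibbs principle]\label{lem:BG}
For every wave $v$,
\[
 \sqrt N\la v\,\E_0\ra-\beta^2\chi\sqrt N\la v\,p_0^2\ra\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Write $\tilde V=V-\la V(r_0)\ra$. Stein's equation \cite{St}
$\beta V'\phi-\phi'=\tilde V$ is solved by
\[
 \phi(r)=e^{\beta V(r)}\int_r^\infty\tilde Ve^{-\beta V}
 =-e^{\beta V(r)}\int_{-\infty}^r\tilde Ve^{-\beta V}.
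\]
We have $V(r+t)-V(r)\ge\delta_-t^2/2$ when $rt\ge0$. Hence
$|\phi(r)|\le C(1+r^2)$, and by the equation $\phi'$ and $\phi''$ also have
polynomial growth. Integration by parts gives
$\Var V=\la V(\beta V'\phi-\phi')\ra=\la V'\phi\ra$ and
$\la\phi'\ra=\beta\la V'\phi\ra=\beta\Var V$. Moreover
\[
 \tilde V(r_1)=\la\phi'\ra\theta_0+\theta_0\big(\phi'(r_1)-\la\phi'\ra\big)
 +\beta Z^1_0\big(p_0\phi(r_1)\big).
\]
Multiply by $\sqrt N\,v$ and take expectations. The second term on the
right tends to zero by Lemma~\ref{lem:orth}. The third is $O(1/N)$, by
integration by parts and \eqref{eq:wave}. By \eqref{eq:wave} and
\eqref{eq:cov} we may replace $r_1$ by $r_0$ on the left, so
\[
 \sqrt N\la v\,V(r_0)\ra=\beta^2\Var(V)\sqrt N\la v\,p_0^2\ra+o(1).
\]
Add $\frac12\sqrt N\la v\,p_0^2\ra$ and recall that
$\beta^2\chi=\frac12+\beta^2\Var V$.
\end{proof}

\section{Limits of gradients}\label{sec:grad}

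For a wave $v$, the sequence $N^{3/2}\nabla_0v$ lies in the unit ball of
$\K$. The next statement takes the place of the characterization of closed
forms.

\begin{proposition}\label{prop:key}
If $v$ is a wave and $N^{3/2}\nabla_0v$ converges weakly to $\zeta$ in
$\K$, then $\zeta\in\mathbb CJ+\G$.
\end{proposition}

\begin{proof}
Let $\rho:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\bar\E+1]$ and to
$0$ on $[\bar\E+2,\infty)$. The function $\rho(\Ham/N)$ is shift invariant,
is annihilated by every $\nabla_x$, and tends to $1$ in probability. So
$\rho(\Ham/N)v$ is a wave with the same limit $\zeta$. We may thus assume that
\begin{equation}\label{eq:supp}
 v\ \text{is supported in}\ \{\Ham\le(\bar\E+2)N\}.
\end{equation}

\smallskip\noindent\textbf{Step 1. A local function.}
Put $\lambda=\pi/(2|k|)\le1/4$ and $m=\lfloor\lambda N\rfloor$. Let $\cE$ be
the conditional expectation given $r_1,p_1,\dots,r_{m-1},p_{m-1},r_m$, and
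define
\[
 G=\beta^2\sqrt N\;\cE[p_0^2\,p_m^2\,v].
\]
This is a smooth, compactly supported function of those variables. Therefore
\begin{equation}\label{eq:split}
 \nabla_0G+B+\tau_{-m}\nabla_mG=\nabla_0\Gamma_G\in\G,\qquad
 B=\sum_{x=1}^{m-1}\tau_{-x}\nabla_xG .
\end{equation}
We compute the weak limits of the three terms.

\smallskip\noindent\textbf{Step 2. The bulk term.}
For $1\le x<m$ we have $\nabla_xG=\beta^2\sqrt N\,\cE[p_0^2p_m^2\nabla_xv]$.
By \eqref{eq:wave} and the conditional Schwarz inequality, its norm is at
most $C/N$. So $B$ is bounded in $\K$.

Let $\eta\in\K$ be real, bounded, and depend only on the sites in $[-s,s]$.
For $s<x<m-s$, the function $\tau_x\eta$ depends only on the conditioning
variables, and \eqref{eq:wave} gives
\[
 \la\eta\cdot\tau_{-x}\nabla_xG\ra
 =\beta^2\sqrt N\,e^{ikx/N}\la p_{-x}^2\,p_{m-x}^2\,\eta\cdot\nabla_0v\ra .
\]
Summing over $x$,
\[
 \la\eta\cdot B\ra=\la\Theta\,\eta\cdot N^{3/2}\nabla_0v\ra+O(1/N),\qquad
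 \Theta=\frac1N\sum_{s<x<m-s}e^{ikx/N}\beta^2p_{-x}^2\,p_{m-x}^2 .
\]
The summands of $\Theta$ are independent, so $\Theta$ converges in $L^2(\nu)$
to the constant $c=\int_0^\lambda e^{iku}\,du$. We have $c\neq0$ because
$k\lambda=\pm\pi/2$. Such functions $\eta$ span a dense subspace of $\K$, and
therefore $B\rightharpoonup c\,\zeta$.

\smallskip\noindent\textbf{Step 3. The boundary terms.}
Since $G$ does not depend on $r_0$ and $p_0$, we have
$\nabla_0G=(0,-p_0\partial_{r_1}G)$. The weight $p_0^2$ lets us express this
through $Z^1_0v$. Indeed,
\[
 p_0^2\,\partial_{r_1}v=V'(r_1)\,p_0\partial_{p_0}v-p_0Z^1_0v ,
\]
and Gaussian integration by parts in $p_0$ turns $p_0\partial_{p_0}v$ into
$\theta_0v$. Since $\sqrt N\|Z^1_0v\|\le1/N$, we obtain in $\K$
\begin{equation}\label{eq:left}
 \nabla_0G=hJ+O(1/N),\qquad h=\beta^2\sqrt N\;\cE[\theta_0\,p_m^2\,v].
\end{equation}

We first bound $h$ and $hJ$. The function $Q=|v|^2+N^2\sum_x|\nabla_xv|^2$ is
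shift invariant and $\la Q\ra\le1$. Take $\ell=\lfloor N/2\rfloor$. The
Schwarz inequality gives
$|\cE_\ell[\bar\theta_\ell v]|^2\le(2/\ell)\cE_\ell|v|^2$. Together with
Lemma~\ref{lem:move}, this yields
\[
 |\cE_\ell[\theta_0v]|^2\le\frac CN\,\cE_\ell Q .
\]
The sites integrated by $\cE_\ell$ are disjoint from $1,\dots,m$. Hence
$h=\beta^2\sqrt N\,\cE[p_m^2\,\cE_\ell[\theta_0v]]$, and the conditional
Schwarz inequality gives $|h|^2\le C\,\cE Q$. In particular $\|h\|\le C$.
Next, $p_0$ is independent of $hV'(r_1)$, and $(V')^2\le2\delta_+V$. By shift
invariance of $Q$ and \eqref{eq:supp},
\[
 \|hJ\|^2\le C\la V(r_1)\,Q\ra
 =C\Big\la\frac1N\sum_xV(r_x)\,Q\Big\ra\le C(\bar\E+2).
\]

Pass to a subsequence along which $h$ converges weakly in $L^2(\nu)$. The
limit depends only on the sites $x\ge1$. If $f$ is a centered local function
of these sites, then for large $N$
\[
 \la hf\ra=\beta^2\sqrt N\la v\,\theta_0f\,p_m^2\ra ,
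\]
which tends to zero by Lemma~\ref{lem:orth}. The limit of $h$ is therefore a
constant $c_1$. As $hJ$ is bounded in $\K$, testing against bounded
functions in \eqref{eq:left} shows that $\nabla_0G\rightharpoonup c_1J$.

At the other end $\nabla_mG=(p_m\partial_{r_m}G,0)$. The same computation,
with $Z^0_m$ in place of $-Z^1_0$, gives
\begin{gather*}
 \tau_{-m}\nabla_mG=-e^{ikm/N}h'J'+O(1/N),\\
 h'=\beta^2\sqrt N\,\big\la\theta_0\,p_{-m}^2\,v\bigm|
 r_{1-m},p_{1-m},\dots,r_{-1},p_{-1},r_0\big\ra .
\end{gather*}
The reflection $p_x\mapsto p_{-x}$, $r_x\mapsto r_{1-x}$ preserves $\nu$ and
$\Ham$ and exchanges $Z^0_x$ with $-Z^1_{-x}$. It takes $v$ to a wave of
frequency $-k$, takes $h'$ to the function $h$ of that wave, and takes
$p_0V'(r_0)$ to $p_0V'(r_1)$. By what was just proved,
$\tau_{-m}\nabla_mG\rightharpoonup c_2J'$ along a further subsequence, for
some constant $c_2$.

The subspace $\G$ is weakly closed, so \eqref{eq:split} gives
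$c_1J+c\,\zeta+c_2J'\in\G$. Since $c\ne0$ and $J-J'\in\G$, the proposition
follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:FD}]
For constant $H$ the function to be estimated is zero. By linearity we may
take $H(u)=e^{iku}$ with $k\in2\pi\Z\setminus\{0\}$. Put $U=U^N_F(H)$ and
$f=N^2LU+k^2DY^N(H)$. Both $U$ and $f$ are multiplied by $e^{-ik/N}$ under
$\tau_1$. Replacing $v$ by $N^{-1}\sum_xe^{ikx/N}\tau_xv$ does not change
$(v,f)$ and does not increase $\|v\|_{1,N}$. Thus there is a wave $v$ with
\[
 \lim|(v,f)|=\limsup_{N\to\infty}\|f\|_{-1,N}.
\]
Passing to a subsequence, we may assume that
$N^{3/2}\nabla_0v\rightharpoonup\zeta$. Then $\|\zeta\|\le1$, and
$\zeta\in bJ+\G$ for some $b\in\mathbb C$ by Proposition~\ref{prop:key}.

By \eqref{eq:wave} and \eqref{eq:id},
\[
 N(e^{ik/N}-1)\sqrt N\la v\,p_0^2\ra=N^{3/2}\la v(p_1^2-p_0^2)\ra
 =-N^{3/2}\big\la e^{ik/N}(\tau_{-1}\psi)Z^0_0v+\psi Z^1_0v\big\ra .
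\]
The right side tends to $-(\zeta,\Psi)$, which equals $b\beta^{-2}$ by
\eqref{eq:Psi}. Using \eqref{eq:wave} and Lemma~\ref{lem:BG}, we get
\begin{equation}\label{eq:one}
 (v,Y^N(H))=\sqrt N\la v\,\E_0\ra\longrightarrow\frac{\chi b}{ik}.
\end{equation}
On the other hand, all terms of the sum in \eqref{eq:div} for the pair
$v,U$ are equal. By \eqref{eq:gradU},
\begin{equation}\label{eq:two}
 (v,N^2LU)=-\big(N^{3/2}\nabla_0v,\ \ba\,N^{3/2}\nabla_0U\big)
 \longrightarrow ik\,\big(\zeta,\ba(J+\nabla_0\Gamma_F)\big).
\end{equation}
Since $\ba\xi\perp\G$, we have $(\zeta,\ba\xi)=b(J,\ba\xi)=b\chi D$. So the
limit in \eqref{eq:two} is $ikb\chi D$, up to an error at most
$|k|\,\|\ba\|\,\varepsilon(F)$. By \eqref{eq:one}, $k^2D(v,Y^N(H))$ tends to
$-ikb\chi D$. The main terms cancel, and
$\lim|(v,f)|\le|k|\,\|\ba\|\,\varepsilon(F)$.
\end{proof}

\section{Tightness}\label{sec:tight}

Let $H$ belong to the Sobolev space $W^{1,2}(\T)$. By independence and
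\eqref{eq:gradY},
\[
 \|Y^N(H)\|_{1,N}^2\le\chi\sup|H|^2+\|J\|^2\int_\T|H'|^2
 \le C\|H\|_{W^{1,2}}^2 .
\]
By \eqref{eq:div}, $\|N^2LY^N(H)\|_{-1,N}\le\|\ba\|\,\|Y^N(H)\|_{1,N}$. Write
$Y^N_t(H)$ as the sum of its initial value, its drift and its martingale
part. Lemma~\ref{lem:var} and Doob's inequality then give
\begin{equation}\label{eq:apriori}
 \mathbb E\Big[\sup_{t\le T}|Y^N_t(H)|^2\Big]\le C\|H\|_{W^{1,2}}^2 .
\end{equation}
By Proposition~\ref{prop:modes} and Fatou's lemma, $Y$ satisfies the same
bound for trigonometric polynomials. These are dense in $W^{1,2}(\T)$. Hence
$Y(H)$ extends to $W^{1,2}(\T)$ with the same bound, and the joint
convergence of Proposition~\ref{prop:modes} extends to any finite family of
test functions in that space.

Each $e_n$ vanishes at $0$ and $1$, so it belongs to $W^{1,2}(\T)$, with norm
at most $Cn$. Thus $(Y^N(e_n))_{n\le K}$ converges in law for each $K$, while
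\[
 \mathbb E\Big[\sup_{t\le T}\sum_{n>K}(\pi n)^{-2\alpha}|Y^N_t(e_n)|^2\Big]
 \le C\sum_{n>K}n^{2-2\alpha},
\]
and likewise for $Y$. For $\alpha>3/2$ the right side tends to zero as
$K\to\infty$, uniformly in $N$. This proves the convergence in
Theorem~\ref{thm:main}.

\section{Diffusion coefficient}\label{sec:D}

It remains to compare \eqref{eq:D} with the definition in
\cite[Sections~4, 5 and~10]{OS}. All spaces in this section are real. The
energy current and its adjoint are
\[
 W=\big(Z^1_0+\tfrac\gamma2(Z^1_0)^2\big)\E_1,\qquad
 W^*=\big(-Z^1_0+\tfrac\gamma2(Z^1_0)^2\big)\E_1 .
\]
For a centered local function $h$, the seminorm of \cite{OS} is
\[
 \triple h\triple^2=\sup_{g\in\Cy,\ b\in\R}
 \Big\{2\sum_x\la h\,(\tau_xg+bx\E_x)\ra
 -\frac\gamma2\|\nabla_0\Gamma_g+bJ\|^2\Big\}.
\]
In \cite{OS} the local test functions are taken compactly supported and
centered. This gives the same space $\G$: multiply by a cutoff, then subtract
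a multiple of a wide cutoff to remove the mean. As the proof below shows,
all the suprema and infima depend only on $\G$.

\begin{proposition}\label{prop:D}
The number $\kappa=\beta^2\chi D$ is the unique real number such that
\[
 \inf_{f\in\Cy}\triple W+\kappa(p_1^2-p_0^2)-Lf\triple=0 .
\]
Moreover,
\[
 \kappa=\beta^2\inf_{f\in\Cy}\triple W^*-L^*f\triple^2
 =\Big(\beta^2\inf_{f\in\Cy}\triple p_1^2-p_0^2-L^*f\triple^2\Big)^{-1}.
\]
\end{proposition}

\begin{proof}
Say that $\eta\in\K$ \emph{represents} $h$ if, for all $g$ and $b$,
\[
 \sum_x\la h\,(\tau_xg+bx\E_x)\ra=-(\eta,\nabla_0\Gamma_g+bJ).
\]
In that case $\triple h\triple^2=\frac2\gamma\|P\eta\|^2$, where $P$ is the
orthogonal projection on the closed subspace $\R J+\G$. The sum on the left
has finitely many nonzero terms, so we may apply \eqref{eq:id} and
\eqref{eq:bond} to a long finite part of it. This shows that
\[
 p_1^2-p_0^2,\quad W,\quad Lf,\quad W^*,\quad L^*f
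\]
are represented, respectively, by
\[
 \Psi,\quad \ba J,\quad \ba\nabla_0\Gamma_f,\quad
 \ba^*J,\quad \ba^*\nabla_0\Gamma_f .
\]

The orthogonal complement of $P\ba^*\G$ in $\R J+\G$ consists of those $\zeta$
with $\ba\zeta\perp\G$. By coercivity of $\ba$ it is the line $\R\xi$.
Therefore, if $\eta$ represents $h$,
\begin{equation}\label{eq:dist}
 \inf_{f\in\Cy}\triple h-L^*f\triple^2
 =\frac2\gamma\,\frac{(\eta,\xi)^2}{\|\xi\|^2}=\frac{(\eta,\xi)^2}{\chi D}.
\end{equation}
Since $(\ba^*J,\xi)=\chi D$ and $(\Psi,\xi)=-\beta^{-2}$, the two variational
formulas follow.

Let $\xi^*\in J+\G$ satisfy $\ba^*\xi^*\perp\G$. Exchanging $\ba$ and $\ba^*$ in
the argument for \eqref{eq:dist}, we see that
$\inf_f\triple h-Lf\triple=0$ if and only if $(\eta,\xi^*)=0$. We have
$(\ba J,\xi^*)=(\ba\xi,\xi^*)=(\ba\xi,J)=\chi D$. Hence
$(\ba J+\kappa\Psi,\xi^*)=\chi D-\kappa\beta^{-2}$, which vanishes exactly when
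$\kappa=\beta^2\chi D$.
\end{proof}

\begin{remark}
For $V(r)=r^2/2$ take $F=\frac14p_0^2-\frac1{6\gamma}p_0(r_0+r_1)$. Then
$\Gamma_{W+LF}$ telescopes, so $\xi=J+\nabla_0\Gamma_F$. Formula \eqref{eq:D}
gives $D=\frac\gamma4+\frac1{6\gamma}$, the value found in \cite{OS}.
\end{remark}

\end{document}
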